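\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title[Coulomb--Hartree equation with non-decaying data]{Global well-posedness for the planar Coulomb--Hartree equation with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
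We study the Hartree equation on the plane with the repulsive Coulomb interaction $1/|x|$, screened or not. The data are smooth and bounded, of any size, and have no decay or periodicity. We prove that there is a unique global solution and that its derivatives grow at most polynomially in time. The unknown may take values in a Hilbert space, so the result applies to the infinite two-dimensional electron gas far from equilibrium. The proof combines a one-dimensional interaction functional, which measures the energy swept by a fast wave, with an iteration in frequency.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
This paper concerns the Hartree equation
\begin{equation}\label{H}
i\partial_tu+\Delta u=(w*|u|^2)u,\qquad w(x)=\frac{e^{-\kappa|x|}}{|x|},\qquad x\in\R^2,\quad\kappa\ge0 .
\end{equation}
The function $u$ takes values in a separable complex Hilbert space $\h$. The case $\h=\mathbb C$ describes a charged condensate. In general the kernel $\gamma(x,y)=\langle u(y),u(x)\rangle$ solves $i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma]$, the mean-field equation for electrons confined to a plane. When $\kappa=0$ a neutralizing background is understood.

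For finite energy data, global well-posedness follows from the conservation laws \cite{GV}. A gas of positive density has infinite mass and energy. Lewin and Sabin \cite{LS} constructed global solutions for bounded integrable interactions when the datum has finite energy or entropy \emph{relative} to a homogeneous state. Singular interactions were treated in this framework by Chen, Hong and Pavlovi\'c \cite{CHP} and by Hadama and Hong \cite{HH}, and local perturbations of Coulomb crystals by Canc\`es and Stoltz \cite{CS}. See \cite{CdS} for the vector-valued formulation. In these works the gas is at equilibrium at infinity, which excludes, for example, a superposition of density waves with incommensurate wave vectors.

For merely bounded data no finite conserved quantity is available, and energy might flow in from infinity in finite time. We show that this does not happen for \eqref{H}.

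\subsection{Non-decaying data and local conservation laws}
Local energy estimates were used by Fritz and Dobrushin \cite{FD} to construct the dynamics of infinitely many classical particles in the plane. Caprino, Marchioro and Pulvirenti \cite{CMP} used them for a planar Vlasov equation with a screened logarithmic kernel. Dodson, Soffer and Spencer \cite{DSS} studied the global problem with bounded data for nonlinear Schr\"odinger equations, and solved it on $\mathbb Z$, and on $\R$ for a regularized nonlinearity. For the integrable cubic equation on the line, global results without decay were recently obtained by Klaus \cite{Kl} and by Kotani, Wang, Xu and Zhang \cite{KWXZ}. For almost periodic and quasi-periodic data there is a local theory, see \cite{Oh,Sch,Xu}. We know of no earlier global result for general bounded data in the plane with the Coulomb singularity.

\subsection{The methodology of the paper}
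A disc of radius $R$ contains an energy of order $R^2$. This bound persists as long as the energy travels at speed $\ll R$, so we have to show that frequencies close to $R$ are not generated. The energy bound alone allows concentrations with a potential of size $R^{4/3}$ and an electric field of size $R^2$. A Gronwall argument would need a field $\ll R$.

We use instead that a wave of frequency close to $R$ crosses the slower part of the solution only once. We express this through a functional in the style of Glimm \cite{Gl}, which pairs the mass of the fast wave with the energy of the slow part. Collisions between two fast waves are controlled by the interaction Morawetz inequality \cite{CKSTT2}, in the planar form of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}. Bilinear estimates are derived from density-flux identities in \cite{PV} and by Ifrim and Tataru \cite{IT}, and the energy of a frequency truncation is the basic object of the $I$-method \cite{CKSTT1}.

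The slow energy is almost conserved only if the fast waves are already known to interact weakly. We therefore iterate. If the frequencies above $N$ interact weakly on all time intervals of length $\tau$, then those above a fixed multiple of $N$ do so on intervals of length $R^{1/11}\tau$. Finitely many steps reach the whole time interval. Further steps make the high frequencies smaller than any prescribed power of $R$. This recursion is related to Dodson's long-time Strichartz estimates \cite{Do}.

\subsection{Main results}
Put $G_\la(x)=\pi^{-1}\la^{-2}e^{-|x|^2/\la^2}$ and $w_\la=G_\la*G_\la$. The classical subordination formula reads
\begin{equation}\label{sub}
w=\int_0^\infty w_\la\,m(\la)\,d\la,\qquad m(\la)=\sqrt{8\pi}\,e^{-\kappa^2\la^2/2}.
\end{equation}
To cover $\kappa=0$ we prescribe the initial potential $V_0$, which includes the background and any static external field. With $\rho=|u|^2$ and $\rho_0=|u_0|^2$, the problem is
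\begin{equation}\label{P}
\begin{gathered}
i\partial_tu+\Delta u=Vu,\qquad u(0)=u_0,\\
\nabla V=\nabla V_0+\int_0^\infty\nabla w_\la*(\rho-\rho_0)\,m\,d\la,\qquad V(t,0)=0 .
\end{gathered}
\end{equation}
The last condition only fixes a time-dependent phase.

We call $(u_0,V_0)$ \emph{admissible} if $u_0\in C_b^\infty(\R^2;\h)$, $V_0$ is real, $V_0(0)=0$ and $\nabla V_0\in C_b^\infty$. The \emph{data norms} are the numbers $\|\nabla^ku_0\|_\infty$ and $\|\nabla^{k+1}V_0\|_\infty$, $k\geq0$. A \emph{bounded solution} is a classical solution whose spatial derivatives of every order $k\ge0$ are continuous, and bounded on bounded time intervals. For such a solution
\begin{equation}\label{cont}
\rho-\rho_0=-\dv\int_0^tj\,dt',\qquad j=2\im\langle u,\nabla u\rangle ,
\end{equation}
so the integrand in \eqref{P} is $O(\min(1,\la^{-2}))$.

\begin{thm}\label{main}
Let $\kappa\ge0$ and let $(u_0,V_0)$ be admissible.
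\begin{enumerate}
\item The problem \eqref{P} has a unique bounded solution on $\R\times\R^2$.
\item There is an absolute constant $C$ such that, for every $k\ge0$,
\[
\|\nabla^ku(t)\|_\infty\le C_k(1+|t|)^{C(k+1)}\quad\text{for all }t\in\R,
\]
where $C_k$ depends only on $k$, $\kappa$ and finitely many data norms.
\item If admissible data converge locally uniformly and each data norm stays bounded, then the solutions converge locally uniformly with all their spatial derivatives.
\end{enumerate}
\end{thm}

For $\kappa>0$, the choice $V_0=w*\rho_0-(w*\rho_0)(0)$ and a change of phase show that \eqref{H} is globally well-posed for every $u_0\in C_b^\infty$. For $\kappa=0$ the only additional requirement is that the initial electric field be bounded with its derivatives.

This requirement holds for the natural field of a quasi-periodic datum $u_0(x)=U_0(\Omega x)$, where $U_0$ is smooth on $\mathbb T^n$ and $\Omega:\R^2\to\mathbb T^n$ is linear with dense range. Indeed, if $\bar\rho$ is the mean of $\rho_0$, then $\nabla w*(\rho_0-\bar\rho)$ is obtained by applying a bounded multiplier to a rapidly convergent Fourier series.

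\begin{cor}\label{qp}
Such quasi-periodic data give global solutions, with no Diophantine or smallness condition. Moreover $\rho(t,x)=\varrho(t,\Omega x)$ for a continuous function $\varrho$ on $\R\times\mathbb T^n$.
\end{cor}

\begin{rmq}
With $\h=L^2(\R^2_\xi)$ and $u_0(x)=(2\pi)^{-1}f(|\xi|^2)^{1/2}e^{ix\cdot\xi}$ one gets $\gamma=f(-\Delta)$. The theorem thus covers large smooth perturbations of Fermi seas that do not vanish at infinity. Our argument does not reach the contact interaction $w=\delta$, nor dimension three.
\end{rmq}

\subsection{Organization of the paper}
Section \ref{S2} gives the local energy identity. Section \ref{S3} sets up the bootstrap argument for decaying solutions. The slow part is studied in Section \ref{S4} and the fast waves in Section \ref{S5}. In Section \ref{S6} we carry out the iteration and obtain bounds that depend only on the data norms. Section \ref{S7} proves a stability estimate and removes the decay assumption.

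\subsection*{General notations}
The inner product of $\h$ is antilinear in its first argument. Fix a radial $\varphi\in C_c^\infty(\{|\xi|<2\})$ equal to $1$ on $\{|\xi|\le1\}$. Put $v_{\le N}=P_{\le N}v=\varphi(D/N)v$ and $v_{>N}=P_{>N}v=v-v_{\le N}$. A function is \emph{band-limited to $N$} if its spatial Fourier transform is supported in $\{|\xi|\le N\}$.

The number $\delta>0$ is a small absolute constant, $s\ge8/\delta$ is an integer, and $R$ is a large parameter. Constants in $\lesssim$ may depend on $\kappa,\delta,s$ and finitely many data norms. We write $X\lap Y$ if $X\lesssim R^{C\delta}Y$ with an \emph{absolute} constant $C$.

Let $\chi$ be the convolution of $\langle x\rangle^{-10}$ with a nonzero, nonnegative Schwartz function band-limited to $1$. Then $\chi\sim\langle x\rangle^{-10}$ and $|\nabla^k\chi|\lesssim_k\chi$. Put $\chi_y(x)=\chi((x-y)/R)$, so that
\begin{equation}\label{temp}
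\chi_y(x+h)\lesssim\langle h/R\rangle^{10}\chi_y(x),
\end{equation}
and, for a time interval $I$,
\[
\|F\|_R=\sup_y\int\chi_y|F|\,dx,\qquad\|F\|_{R,I}=\sup_y\int_I\!\int\chi_y|F|\,dx\,dt .
\]
These norms are invariant under spatial translations. They are comparable to the corresponding suprema over discs of radius $R$.

For $F\ge0$, the symbol $\A F$ denotes $\nu*F$ for some positive measure $\nu$ of mass $\lesssim1$. This measure is independent of time and may change at each occurrence. Note that $(\A F)^2\lesssim\A(F^2)$. With $k_\mu(x)=\mu^2\langle\mu x\rangle^{-20}$ we have the elementary bounds
\begin{equation}\label{LP}
|v_{\le\mu}|^2\lesssim k_\mu*|v|^2,\qquad|v_{\le2\mu}-v_{\le\mu}|^2\lesssim\mu^{-2}k_\mu*|\nabla v|^2,\qquad|v_{>\mu}|\lesssim\mu^{-1}\A|\nabla v| .
\end{equation}

\section{The local energy and its flux}\label{S2}

Put $w^R=\int_0^Rw_\la\,m\,d\la$. For a smooth bounded function $v$, set $n=|v|^2-\rho_0$, $n_\la=G_\la*n$, $j_v=2\im\langle v,\nabla v\rangle$ and
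\[
e_R[v]=1+|v|^2+|\nabla v|^2+\frac12\int_0^Rn_\la^2\,m\,d\la .
\]
We write the nonlocal part of the flux in the manner of Irving and Kirkwood \cite{IK}:
\[
\Phi[v](x)=-\int_0^R\!\!\int_{\R^2}\!\int_0^1h\;n_\la(x+\theta h)\;\nabla G_\la(h)\cdot j_v\big(x-(1-\theta)h\big)\,d\theta\,dh\;m\,d\la .
\]

\begin{lem}\label{identity}
Suppose that $i\partial_tv+\Delta v=Vv+f$ with $V$ real, and let $q=2\im\langle v,f\rangle$. Then $\partial_te_R[v]+\dv\mathcal F=\Sigma$, where
\begin{align*}
\mathcal F&=j_v+2\sum_k\im\langle\partial_kv,\nabla\partial_kv\rangle+\Phi[v],\\
\Sigma&=-\nabla(V-w^R*n)\cdot j_v+q+2\im\langle\nabla v,\nabla f\rangle+\int_0^Rn_\la\,(G_\la*q)\,m\,d\la .
\end{align*}
\end{lem}

\begin{proof}
We have $\partial_t|v|^2+\dv j_v=q$ and
\[
\partial_t|\nabla v|^2+2\dv\sum_k\im\langle\partial_kv,\nabla\partial_kv\rangle=-\nabla V\cdot j_v+2\im\langle\nabla v,\nabla f\rangle .
\]
It remains to identify $-\nabla(w^R*n)\cdot j_v-\int_0^Rn_\la(G_\la*\dv j_v)\,m\,d\la$ with $-\dv\Phi[v]$. Its integral against a test function $a$ is
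\[
\int_0^R\!\!\iint n_\la(x)\,\nabla G_\la(h)\cdot j_v(x-h)\,\big(a(x-h)-a(x)\big)\,dh\,dx\;m\,d\la .
\]
Since $a(x-h)-a(x)=-\int_0^1h\cdot\nabla a(x-\theta h)\,d\theta$, this equals $\int\nabla a\cdot\Phi[v]$.
\end{proof}

The next lemma shows that the interaction carries energy at a speed much smaller than $R$.

\begin{lem}\label{flux}
Let $e=e_R[v]$, and assume that $\|e\|_R\lap R^2$ and $\|v\|_\infty\lap R$. Then
\begin{gather}
\int_0^R\|n_\la\|_\infty\,m\,d\la\lap R^{4/3},\label{pot}\\
|v_{\le\mu}|^2\lesssim\mu^2(k_1*e)^{1/2}\lap\mu^2R\qquad(\mu\ge1),\label{low}\\
|\Phi[v]|\lap R^{7/8}\A e .\label{Phi}
\end{gather}
\end{lem}

\begin{proof}
Let $\la\le R$ and $\la'\in[\la/4,\la/2]$. The semigroup property and Jensen's inequality give $n_\la^2\lesssim G_\la*n_{\la'}^2$. Since $m$ is nonincreasing, integration in $\la'$ yields $\la\,m(\la)n_\la^2\lesssim G_\la*e$. As $m$ is bounded,
\begin{equation}\label{nla}
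m(\la)|n_\la|\lesssim\la^{-1/2}(G_\la*e)^{1/2}\lap R\la^{-3/2}.
\end{equation}
We also have $|n_\la|\lap R^2$, and \eqref{pot} follows.

With $\la=1$, \eqref{nla} gives $(G_1*|v|^2)^2\lesssim G_1*e$. Since $k_1\sim k_1*G_1$, we get $(k_1*|v|^2)^2\lesssim k_1*e$. Now \eqref{low} follows from \eqref{LP} and $k_\mu\le\mu^2k_1$.

For fixed $\la$, the integrand of $\Phi[v]$ is bounded by an average over $(h_1,h_2)$ of the products
\[
m(\la)|n_\la|(x+h_1)\;(|v||\nabla v|)(x+h_2).
\]
If $\la\le R^{-1/4}$, the first bound in \eqref{nla} and $|v|\lap R$ give $R\la^{-1/2}\A e$. If $\la\ge R^{1/4}$, the second bound gives $R\la^{-3/2}\A e$. In between we use
\[
|v|\lap R^{3/4}+R^{-1/4}\A|\nabla v|,
\]
which follows from \eqref{low} and \eqref{LP} with $\mu=R^{1/4}$. Applying the two bounds in \eqref{nla} to the two terms, we get $R^{3/4}(\la^{-1/2}+\la^{-3/2})\A e$. Each of the three integrals in $\la$ is $\lap R^{7/8}\A e$.
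\end{proof}

\section{The bootstrap setting and commutator estimates}\label{S3}

In Sections \ref{S3}--\ref{S6}, $u$ is a solution of \eqref{P} that belongs to $C(\R;H^k)$ for all $k$, and $V$ is bounded on bounded time intervals. These assumptions are used only qualitatively. Our goal is the following statement.

\begin{prop}\label{apriori}
There is $C_*$, depending only on $s$, $\kappa$ and finitely many data norms, with the following property. If $T\ge1$ and $R_0=C_*T^{4/\delta}$, then for $0\le t\le T$,
\begin{equation}\label{boot}
\|e_R[u]\|_R\le R^{2+\delta}\quad\text{for all }R\ge R_0,\qquad\|u_{>N}\|_\infty\le N^{-s}\quad\text{for all }N\ge R_0^{1-2\delta}.
\end{equation}
\end{prop}

The quantities $\sup_RR^{-2-\delta}\|e_R[u]\|_R$ and $\sup_NN^s\|u_{>N}\|_\infty$, taken over these ranges, are continuous in $t$. This is because $u\in C(\R;H^{s+2})$ and $\int_0^\infty\|G_\la*g\|_2^2\,d\la\lesssim\|g\|_{L^1\cap L^2}^2$. They are at most $1/2$ at $t=0$ if $C_*$ is large. It therefore suffices to \emph{assume \eqref{boot} on $[0,T']$, with $T'\le T$, and to prove it there with an extra factor $1/2$}. We make this assumption until the end of Section \ref{S6}.

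Fix $R\ge R_0$ and put
\[
K=R^{1-\delta},\qquad\eps=R^{10}K^{-2s}.
\]
Then $T\le R^{\delta/4}$ and $R^{10-2s}\le\eps\le1$. Summing \eqref{LP} over the dyadic frequencies up to $K$, and using \eqref{boot} above $K$, we find
\begin{equation}\label{sup}
\|u\|_\infty\lap R .
\end{equation}
Define $W$ and $U$ by
\[
V=W+w^R*(\rho-\rho_0)=U+w^R*\rho .
\]
For $\la\ge R$, \eqref{cont} and \eqref{boot} give $\|\nabla^kw_\la*(\rho-\rho_0)\|_\infty\lesssim_kTR^\delta\la^{-k-1}$. For $k\ge1$ we also have $\|\nabla^kw_\la*\rho_0\|_\infty\lesssim_k\min(1,\la^{-1})$. Hence
\begin{equation}\label{WU}
\|\nabla^kW\|_\infty\lesssim_k1,\qquad\|\nabla^kU\|_\infty\lesssim_k\log R\qquad(k\ge1).
\end{equation}

For an interval $I\subset[0,T']$, we measure the size of the high frequencies and the strength of their interaction by
\[
A_N(I)=\sup_{t\in I}\big\||u_{>N}|^2\big\|_R,\qquad B_N(I)=\frac1R\sup_h\big\||u_{>N}|^2\big(1+|u(\cdot+h)|^2\big)\big\|_{R,I}.
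\]
Until the end of Section \ref{S5} we fix $I$ and $N\in[R^{1-3\delta},R^{1-2\delta}]$, and write
\[
z=u_{>N},\qquad A=A_N(I),\qquad B=B_N(I),\qquad X=A+B+\eps .
\]
By \eqref{LP} and \eqref{boot}, $A\lap1$. The Cauchy--Schwarz inequality and translation invariance give
\begin{equation}\label{quart}
\big\|\A|z|\;\A|z|\;\A(1+|u|)\;\A(1+|u|)\big\|_{R,I}\lesssim RB .
\end{equation}

\begin{lem}\label{comm}
Let $N_*\in\{N,100N\}$. Let $\Pi$ be the convolution with a kernel $\eta$ such that $\int(1+N|h|)|\eta(h)|\,dh\lesssim1$ and $\hat\eta$ is constant on $\{|\xi|\le7N_*\}$. Then $[\Pi,V]u=f'+f''$, where
\[
|f'|\lap R^{-1}\A|z|+R^{-2s}
\]
and $f''$ is a sum of three terms of the form
\begin{equation}\label{tri}
\int\langle v_1,v_2\rangle(x-h')\,v_3(x-h)\,\nu(dh,dh').
\end{equation}
Here $\nu$ is a complex measure, independent of time, of total variation $\lap R^{-1}$. Each $v_l$ is one of $u$, $u_{\le N_*}$, $u_{>N_*}$, and at least one is $u_{>N_*}$.
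\end{lem}

\begin{proof}
Let $f'=[\Pi,U]u$. By \eqref{WU}, $|[\Pi,U]z|\lesssim N^{-1}\log R\,\A|z|$. The assumption on $\hat\eta$ gives $[\Pi,U]u_{\le N}=[\Pi,U_{>N}]u_{\le N}$. This is $O(R^{-2s})$ by \eqref{sup} and \eqref{WU} with $k=3s$.

The term $f''=[\Pi,w^R*\rho]u$ is \eqref{tri} with $v_1=v_2=v_3=u$ and
\[
\nu=\eta(h)\big(w^R(h'-h)-w^R(h')\big)\,dh\,dh'.
\]
The bound on $\nu$ follows from
\[
\|w^R(\cdot-h)-w^R\|_1\lesssim\int_0^R\min(1,|h|/\la)\,d\la\lesssim(|h|+R^{-1})\log R .
\]
Finally, \eqref{tri} vanishes when all three arguments are $u_{\le N_*}$, again by the assumption on $\hat\eta$. A telescoping sum concludes the proof.
\end{proof}

A \emph{packet with centre $\xi_0$} is a function $\zeta=\Pi u$, where $\Pi=\psi((D-\xi_0)/N)$, $10N\le|\xi_0|\le3K$, and $\psi$ lies in a fixed bounded set of smooth functions supported in the unit disc. A partition of unity shows that, for $20N\le N'\le K$,
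\begin{equation}\label{packets}
u_{>N'}-u_{>K}\ \text{ is a sum of $\lap1$ packets with $|\xi_0|\ge N'/2$.}
\end{equation}
A packet satisfies $i\partial_t\zeta+\Delta\zeta=V\zeta+[\Pi,V]u$ and
\begin{equation}\label{jz}
|\zeta|+R^{-1}|\nabla\zeta|\lesssim\A|z|,\qquad\big|j_\zeta-2\xi_0|\zeta|^2\big|\lesssim N\A(|\zeta|^2).
\end{equation}
Apply Lemma \ref{comm} with $N_*=N$ to $\Pi$ and to $R^{-1}\nabla\Pi$. With \eqref{quart} we obtain
\begin{equation}\label{source}
\Big\|\big(|\zeta|+R^{-1}|\nabla\zeta|\big)\big|[\Pi,V]u\big|+R^{-1}|\zeta|\,\big|[\nabla\Pi,V]u\big|\Big\|_{R,I}\lap B+\eps .
\end{equation}

\begin{lem}\label{mass}
If $I=[0,T']$ and $20N\le N'\le K$, then $A_{N'}(I)\lap B_N(I)+\eps$.
\end{lem}

\begin{proof}
For a packet, $\partial_t|\zeta|^2+\dv j_\zeta=2\im\langle\zeta,[\Pi,V]u\rangle$. We integrate this against $\chi_y$ and use \eqref{jz}. The quantity $Q=\sup_I\||\zeta|^2\|_R$ satisfies
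\[
Q\le\||\zeta(0)|^2\|_R+C\frac{KT}RQ+2\big\||\zeta|\,|[\Pi,V]u|\big\|_{R,I}.
\]
The first term is $\lesssim\eps$ because $u_0\in C_b^\infty$. The second is absorbed, and the third is bounded by \eqref{source}. We conclude by \eqref{packets}, since $\||u_{>K}|^2\|_R\lesssim\eps$ by \eqref{boot}.
\end{proof}

\section{Almost conservation of the energy of the slow part}\label{S4}

Put $M=1000N$, $b=u_{\le M}$ and $e_b=e_R[b]$. Then $i\partial_tb+\Delta b=Vb+f$ with $f=[P_{\le M},V]u$. Let $\mathcal F$ and $\Sigma$ be the corresponding flux and source in Lemma \ref{identity}.

\begin{prop}\label{slow}
We have $\|e_b\|_R\lap R^2$ and $|\mathcal F|\lesssim N\A e_b$. Moreover, if $a(t,x)$ is real, band-limited to $2N$, and satisfies $|a|\le\chi_y$ for some $y$, then
\begin{equation}\label{Sigma}
\Big|\int_I\!\int a\,\Sigma\,dx\,dt\Big|\lap R^2(1+B).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Energy and flux.} Let $g=|u|^2-|b|^2=\re\langle u+b,u_{>M}\rangle$. Since $|g|\lesssim\A|u|\,\A|z|$, we have $\|g\|_R\lap R$ and, by \eqref{sup}, $\|g^2\|_R\lap R^2$. Thus, for $\la\le R$,
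\[
\|(G_\la*g)^2\|_R\lesssim\min\big(\|g^2\|_R,\la^{-2}\|g\|_R^2\big)\lap R^2\min(1,\la^{-2}).
\]
With \eqref{boot} this gives $\|e_b\|_R\lap R^2$, so Lemma \ref{flux} applies to $b$. The bound on $\mathcal F$ follows from \eqref{Phi} and $|\nabla^2b|\lesssim N\A|\nabla b|$.

\textbf{A quadrilinear estimate.} Let $a_1$ be band-limited to $30N$ with $|a_1|\le\chi_y$. Let $v_1,\dots,v_4$ be convolutions of $u$ with complex measures of total variation $\lesssim1$, one of them being such a convolution of $u_{>100N}$. Then
\begin{equation}\label{four}
\Big|\int_I\!\int a_1\langle v_1,v_2\rangle\langle v_3,v_4\rangle\,dx\,dt\Big|\lesssim RB .
\end{equation}
Indeed, write $u=u_{\le N}+z$ in the other three factors. The term with three copies of $u_{\le N}$ vanishes, because $30N+6N<100N$. Every other term is bounded by \eqref{quart}.

\textbf{The source.} With $n=|b|^2-\rho_0$ and $\tilde a=\int_0^RG_\la*(an_\la)\,m\,d\la$, we have
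\begin{equation}\label{three}
\iint a\Sigma=-\iint a\nabla W\cdot j_b-\iint a\,\nabla(w^R*g)\cdot j_b+2\im\iint\big\langle(a+\tilde a)b-\dv(a\nabla b),f\big\rangle .
\end{equation}
The first term is $\lap R^2$ by \eqref{WU}.

In the second term $aj_b$ is band-limited to $5M$, so we may replace $w^R$ by $P_{\le5M}w^R$. We have
\[
\|\nabla P_{\le5M}w^R\|_1\lesssim\int_0^R\min(M,\la^{-1})\,d\la\lesssim\log R .
\]
The derivative in $j_b$ costs a factor $M$, and $g$ contains the factor $u_{>M}$. By \eqref{four}, this term is $\lap R^2B$.

For the third term, \eqref{temp} and \eqref{pot} give $|\nabla a|\lesssim N\chi_y$ and $|\tilde a|\lap R^{4/3}\chi_y$. Write $f=f'+f''$ by Lemma \ref{comm} with $N_*=100N$. The function paired with $f$ is $\lap R^{4/3}\chi_y\A(e_b^{1/2})$, and $\||f'|^2\|_R\lap R^{-2}$. So $f'$ contributes $\lap R^{4/3}$.

To treat $f''$, split $\tilde a=\tilde a'+\tilde a''$ according to $n=n_{\le10N}+n_{>10N}$. The function $\tilde a'$ is band-limited to $22N$, and $|\tilde a'|\lap R^{4/3}\chi_y$. Hence \eqref{four} applies to the pairings of $f''$ with $ab$, $\tilde a'b$, $\nabla a\cdot\nabla b$ and $a\Delta b$. Their total is $\lap R^2\cdot R^{-1}\cdot RB$.

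Finally,
\[
n_{>10N}=P_{>10N}\big(\re\langle b+u_{\le N},P_{\le M}z\rangle-\rho_0\big),\qquad\int_0^R\|P_{>10N}G_\la\|_1\,d\la\lesssim N^{-1}.
\]
By \eqref{temp}, \eqref{sup} and the smoothness of $\rho_0$, it follows that $|\tilde a''|\lap\chi_y(\A|z|+R^{-10})$. Also $|b||f''|\lap\A|z|\,\A|u|\,\A|u|$ by \eqref{sup}. So \eqref{quart} bounds the remaining part of \eqref{three} by $\lap RB+1$.
\end{proof}

\section{Interaction estimates for the fast waves}\label{S5}

\subsection{A fast wave and the slow part}

\begin{prop}\label{fastslow}
There is a constant $L\ge1000$, independent of $R$, $N$ and $I$, such that the following holds. If $B\le1$ and $\zeta$ is a packet with $|\xi_0|\ge LN/2$, then
\[
\sup_h\big\||\zeta|^2|b(\cdot+h)|^2\big\|_{R,I}\lap R^{5/6}X .
\]
\end{prop}

\begin{proof}
\textbf{The swept energy.} Let $\omega=\xi_0/|\xi_0|$. Fix a nonnegative Schwartz function $\phi$ on $\R$ with integral $1$ and Fourier support in $[-1,1]$. Put $H(r)=\int_{-\infty}^{Nr}\phi$. For $F,F'\ge0$ define
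\[
\mathcal S(F,F')=\sup_{r,y,y'}\int_I\!\iint H'\big((x-x')\cdot\omega+r\big)\,\chi_y(x)F(t,x)\,\chi_{y'}(x')F'(t,x')\,dx\,dx'\,dt .
\]
This is invariant under separate translations of $F$ and $F'$. Hence $\mathcal S(\A F,\A F')\lesssim\mathcal S(F,F')$. We claim that the finite number $S=\mathcal S(|\zeta|^2,e_b)$ satisfies
\begin{equation}\label{S}
S\lap RX .
\end{equation}

Fix $r,y,y'$ and consider
\[
\mathcal I(t)=\iint H\big((x-x')\cdot\omega+r\big)\,(\chi_y|\zeta|^2)(x)\,(\chi_{y'}e_b)(x')\,dx\,dx' .
\]
Then $0\le\mathcal I\lap AR^2$. With $q_\zeta=2\im\langle\zeta,[\Pi,V]u\rangle$, and omitting the arguments,
\begin{align*}
\frac{d\mathcal I}{dt}={}&\iint H'\chi_y\chi_{y'}\big(\omega\cdot j_\zeta\;e_b-|\zeta|^2\,\omega\cdot\mathcal F\big)\\
&+\iint H\,(\nabla\chi_y\cdot j_\zeta+\chi_yq_\zeta)\,\chi_{y'}e_b+\iint H\,\chi_y|\zeta|^2\,\nabla\chi_{y'}\cdot\mathcal F+\int a\,\Sigma\,dx',
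\end{align*}
where
\[
a(t,x')=\chi_{y'}(x')\int H\big((x-x')\cdot\omega+r\big)(\chi_y|\zeta|^2)(t,x)\,dx .
\]
The function $a$ is band-limited to $N+1/R$, and $|a|\lesssim A\chi_{y'}$. By \eqref{jz}, \eqref{source} and Proposition \ref{slow}, the integral over $I$ of the second line is $\lap R^2X$ in absolute value.

In the first line, $\omega\cdot j_\zeta\ge2|\xi_0||\zeta|^2-CN\A(|\zeta|^2)$ and $|\mathcal F|\le CN\A e_b$. Integrating over $I$ and taking the supremum over $r,y,y'$, we obtain
\[
(2|\xi_0|-C_0N)\,S\lap R^2X,
\]
where $C_0$ does not depend on $R$, $N$, $I$ or $\xi_0$. This proves \eqref{S} if $L\ge2C_0$.

\textbf{From lines to points.} Let $1\le\mu\le2M$. If $|x-y|\le R$, then
\[
k_\mu(x+h-x')\lesssim\mu\cdot\mu\big\langle\mu(x+h-x')\cdot\omega\big\rangle^{-10}\chi_{y+h}(x').
\]
Since $\mu\lesssim N$, the function $r\mapsto\mu\langle\mu r\rangle^{-10}$ is bounded by a constant times its convolution with $H'$. Therefore
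\begin{equation}\label{trace}
\big\||\zeta|^2\,(k_\mu*e_b)(\cdot+h)\big\|_{R,I}\lesssim\mu S .
\end{equation}

Let $\mu_0=R^{1/6}$. The function $b_{>\mu_0}$ is a sum of $O(\log R)$ pieces $b_{\le2\mu}-b_{\le\mu}$ with $\mu_0\le\mu\le2M$. By \eqref{LP} and \eqref{trace},
\[
\big\||\zeta|^2|b_{>\mu_0}(\cdot+h)|^2\big\|_{R,I}\lap S/\mu_0\lap R^{5/6}X .
\]
For $b_{\le\mu_0}$ we use \eqref{low}, the Cauchy--Schwarz inequality and \eqref{trace} with $\mu=1$:
\[
\big\||\zeta|^2|b_{\le\mu_0}(\cdot+h)|^2\big\|_{R,I}\lesssim\mu_0^2(TA)^{1/2}S^{1/2}\lap R^{5/6}X .\qedhere
\]
\end{proof}

\subsection{Two fast waves}

\begin{prop}\label{fastfast}
Every packet satisfies $\||\zeta|^4\|_{R,I}\lap R^{2/3}X^2$.
\end{prop}

\begin{proof}
We follow the computation of \cite{PV,CGT}. Let $v=\chi_y\zeta$ and $\varrho=|v|^2$. Then $i\partial_tv+\Delta v=g$, where
\[
g=\chi_y\Pi(Vu)+g_0,\qquad g_0=2\nabla\chi_y\cdot\nabla\zeta+\zeta\Delta\chi_y .
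\]
Summing over repeated indices, we have
\[
\partial_t\varrho+\dv j_v=q,\qquad\partial_t(j_v)_k+4\partial_l\re\langle\partial_kv,\partial_lv\rangle-\partial_k\Delta\varrho=p_k,
\]
with $q=2\im\langle v,g\rangle$ and $p=2\re(\langle g,\nabla v\rangle-\langle v,\nabla g\rangle)$. Since $V$ and $\chi_y$ are real, the contributions of $\chi_y\Pi(Vu)$ to $q$ and $p$ are
\[
2\chi_y^2\im\langle\zeta,[\Pi,V]u\rangle\quad\text{and}\quad2\chi_y^2\re\big(\langle[\Pi,V]u,\nabla\zeta\rangle-\langle\zeta,[\nabla\Pi,V]u\rangle\big).
\]
The $L^2$ norms of $v$, $g_0$, $R^{-1}\nabla v$ and $R^{-1}\nabla g_0$ are $\lesssim A^{1/2}$. With \eqref{source} this gives
\[
\sup_I\big(\|\varrho\|_1+R^{-1}\|j_v\|_1\big)+\|q\|_{L^1(I\times\R^2)}+R^{-1}\|p\|_{L^1(I\times\R^2)}\lap X .
\]

Let $\mathcal M=\iint\frac{x-x'}{|x-x'|}\cdot j_v(x)\,\varrho(x')\,dx\,dx'$, so that $|\mathcal M|\lap RX^2$. The terms of $d\mathcal M/dt$ that contain $p$ or $q$ have time integral $\lap RX^2$ in absolute value. The other terms are
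\[
\iint\frac{4|\partial_\tau v(x)|^2\varrho(x')-(\tau\cdot j_v(x))(\tau\cdot j_v(x'))}{|x-x'|}\,dx\,dx'+2\pi\big\||\nabla|^{1/2}\varrho\big\|_2^2,
\]
where $\tau$ is a unit vector orthogonal to $x-x'$. The double integral is nonnegative, by symmetry and $|\tau\cdot j_v|\le2|v||\partial_\tau v|$. Hence $\int_I\||\nabla|^{1/2}\varrho\|_2^2\,dt\lap RX^2$. We conclude with the inequality
\[
\|\varrho\|_2^2\lesssim\mu^2\|\varrho\|_1^2+\mu^{-1}\big\||\nabla|^{1/2}\varrho\big\|_2^2,\qquad\mu=R^{1/3}.\qedhere
\]
\end{proof}

\begin{cor}\label{step}
If $B_N(I)\le1$, then
\[
B_{LN}(I)\le R^{-1/8}\big(A_N(I)+B_N(I)+\eps\big)\le R^{-1/10}.
\]
\end{cor}

\begin{proof}
By \eqref{packets}, we can write $u_{>LN}=\sum\zeta+u_{>K}$ and $u=b+\sum\zeta'+u_{>K}$. Each sum has $\lap1$ packets, the $\zeta$ have centres $|\xi_0|\ge LN/2$, and $|u_{>K}|\le K^{-s}$. Propositions \ref{fastslow} and \ref{fastfast} and the Cauchy--Schwarz inequality give
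\[
RB_{LN}(I)\lap A+R^{5/6}X+R^{2/3}X^2+R^2K^{-2s}\lap R^{5/6}X,
\]
since $X\lap1$. Both inequalities follow if $\delta$ is small and $C_*$ is large.
\end{proof}

\section{Iteration in frequency and uniform bounds}\label{S6}

\begin{proof}[Proof of Proposition \ref{apriori}]
Put $N_k=L^kR^{1-3\delta}$ for $0\le k\le k_*:=40s+40$. If $C_*$ is large, then $2N_{k_*}\le R^{1-2\delta}$, so the preceding results apply to every $N_k$.

\textbf{Lengthening the time interval.} By \eqref{sup}, $B_{N_0}(I)\lap R|I|$. Thus $B_{N_0}(I)\le1$ whenever $|I|\le R^{-2}$. The quantity $B_N(I)$ is subadditive in $I$. Corollary \ref{step} therefore gives, by induction on $k$,
\[
B_{N_k}(I)\le1\quad\text{whenever }|I|\le R^{-2+k/11}.
\]
For $k\ge33$ this covers $I=[0,T']$.

\textbf{Decay of the high frequencies.} Let $\alpha_k=A_{N_k}([0,T'])$ and $\beta_k=B_{N_k}([0,T'])$. Lemma \ref{mass} gives $\alpha_k\lap\beta_{k-1}+\eps$. With Corollary \ref{step},
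\[
\beta_{k+1}\le R^{-1/10}\max(\beta_k,\beta_{k-1},\eps)\qquad(k\ge34).
\]
Since $\beta_{33},\beta_{34}\le1$ and $R^{-2s}\le\eps$, we get $\beta_{k_*-1}\le\eps$, and then $\alpha_{k_*}\le R\eps$.

Now let $N=R^{1-2\delta}$. We have $u_{>N}=(P_{\le K}-P_{\le N})u_{>N_{k_*}}+u_{>K}$. Hence, by \eqref{LP} and \eqref{boot},
\[
\|u_{>N}\|_\infty\le CK\alpha_{k_*}^{1/2}+K^{-s}\le R^7K^{-s}=R^{7-\delta s}N^{-s}\le\tfrac12N^{-s}.
\]
As $R\ge R_0$ is arbitrary, this improves the second bound in \eqref{boot}.

\textbf{The local energy.} By \eqref{cont} and \eqref{boot}, $\|\rho\|_R\lesssim R^2+TR^{1+\delta}\lesssim R^2$. Apply Lemma \ref{identity} with $v=u$ and $f=0$. The source is $-\nabla W\cdot j$. The second bound in \eqref{boot} gives $|\nabla^2u|\lesssim K\A|\nabla u|+1$, so with \eqref{Phi} the flux is $\lesssim K\A e_R[u]$. Consequently $E=\sup_{[0,T']}\|e_R[u]\|_R$ satisfies
\[
E\lesssim R^2+\frac{KT}RE+TRE^{1/2}.
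\]
It follows that $E\lesssim T^2R^2\le R^{2+\delta/2}$, and so $E\le\frac12R^{2+\delta}$. This closes the bootstrap.
\end{proof}

For $k<s$, the bound \eqref{sup} with $R=R_0$ and the second bound in \eqref{boot} now give
\begin{equation}\label{uniform}
\sup_{0\le t\le T}\|\nabla^ku(t)\|_\infty\lesssim R_0^{k+2}\lesssim T^{4(k+2)/\delta}.
\end{equation}
Here $s$ is arbitrarily large, and $\delta$ does not depend on $s$.

\section{Stability and the infinite-volume limit}\label{S7}

\begin{prop}\label{stab}
Consider two sequences of bounded solutions $u^\ell$, $u'^\ell$ of \eqref{P} on $[0,T]$, with admissible data. Assume that their spatial derivatives of each order $k\geq0$, and the fields $\nabla V_0^\ell$, $\nabla V_0'^\ell$, are bounded uniformly in $\ell$. If $u_0^\ell-u_0'^\ell\to0$ and $\nabla V_0^\ell-\nabla V_0'^\ell\to0$ locally uniformly, then $u^\ell-u'^\ell\to0$ locally uniformly on $[0,T]\times\R^2$, with all spatial derivatives.
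\end{prop}

\begin{proof}
We omit $\ell$. In this proof constants may depend on $T$ and on the assumed bounds, but not on $\ell$ or on $R\ge2$. Put $g=(\rho-\rho_0)-(\rho'-\rho_0')$ and
\[
V-V'=Y+Z,\qquad Y=w^R*g .
\]
The long-range part $Z$ need not be small, so we compare the solutions up to a phase that depends on the location. For $y\in\R^2$, let
\[
u_y=e^{i\int_0^tZ(t',y)\,dt'}u,\qquad d_y=u_y-u'.
\]
Then
\begin{equation}\label{diff}
(i\partial_t+\Delta-V')d_y=\big(Y+Z-Z(t,y)\big)u_y .
\end{equation}
With $\vartheta(y)=\langle y/R\rangle^{1/2}$, set
\[
D(t)=\sup_{t'\le t}\sup_y\frac{\|\chi_yd_y(t')\|_2}{\vartheta(y)},\qquad\sigma=\sup_x\frac{|\nabla V_0-\nabla V_0'|(x)}{\vartheta(x)} .
\]
For fixed $R$, both $D(0)$ and $\sigma$ tend to $0$ as $\ell\to\infty$.

\textbf{The potentials.} For every $y$ we have $|\rho-\rho'|\lesssim|d_y|$ and
\[
j-j'=2\im\big(\langle d_y,\nabla u_y\rangle-\langle\nabla u',d_y\rangle+\nabla\langle u',d_y\rangle\big).
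\]
Hence $g$ and $J=\int_0^tG_1*(j-j')\,dt'$ satisfy $\|\chi_yg\|_2+\|\chi_yJ\|_2\lesssim\vartheta(y)D$. For $\la\ge1$, \eqref{cont} gives
\[
w_\la*g=-\dv(G_{\la'}*J),\qquad\la'=(2\la^2-1)^{1/2}.
\]
By \eqref{temp}, $\|\chi_y(w_\la*g)\|_2\lesssim\min(1,\la^{-1})\vartheta(y)D$ for $\la\le R$. Therefore
\begin{equation}\label{Y}
\|\chi_yY\|_2\lesssim\vartheta(y)D\log R .
\end{equation}
The mean of $|J|$ over the disc of radius $R$ about $y$ is $\lesssim\vartheta(y)D/R$. For $\la\ge R$ this yields
\[
|\nabla w_\la*g|(x)\lesssim\la^{-2}(\la/R)^{1/2}\vartheta(x)D/R .
\]
Thus $|\nabla Z|\lesssim(R^{-2}D+\sigma)\vartheta$, and
\begin{equation}\label{Z}
\big\|\chi_y\big(Z-Z(t,y)\big)\big\|_2\lesssim\vartheta(y)(D+R^2\sigma).
\end{equation}

\textbf{The energy estimate.} Splitting $d_y$ at frequency $R$, we get for every $p\ge1$
\[
\|\chi_y\nabla d_y\|_2\le CR\|\chi_yd_y\|_2+C_pR^{-p},
\]
where $C$ does not depend on $p$. Since $V'$ is real, the weighted $L^2$ identity for \eqref{diff}, together with \eqref{Y} and \eqref{Z}, gives
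\[
D(t)\le D(0)+C\int_0^t\big(D(t')\log R+R^2\sigma+C_pR^{-p}\big)\,dt' .
\]
By Gronwall's lemma, $\limsup_\ell D(T)\le C_p'R^{C_1-p}$ with $C_1$ independent of $p$. In particular,
\[
\limsup_\ell D(T)\log R\lesssim R^{-2}.
\]

\textbf{Removing the phase.} The normalization in \eqref{P} gives $Z(t,0)=-Y(t,0)$. Since $\|\nabla Y\|_\infty\lesssim1$, averaging over the disc of radius $1/R$ and using \eqref{Y} gives $|Y(t,0)|\lesssim R^{-1}+RD\log R$. For fixed $r$ and all $R\ge r$ we conclude that
\[
\limsup_\ell\sup_{t\le T}\|u-u'\|_{L^2(|x|\le r)}\le C_rR^{-1}.
\]
We let $R\to\infty$ and interpolate with the uniform bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By time reversal it suffices to consider $t\ge0$. Let $u_0^\ell=\varphi(x/\ell)u_0$ and $V_0^\ell=\varphi(x/\ell)V_0$. Since $|V_0(x)|\lesssim|x|$, the data norms are bounded uniformly in $\ell\ge1$.

The equation
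\[
i\partial_tu+\Delta u=\big(V_0^\ell-w*|u_0^\ell|^2+w*|u|^2\big)u,\qquad u(0)=u_0^\ell,
\]
is a repulsive Hartree equation with an external potential in $C_b^\infty$. It has a global solution in $C(\R;H^k)$ for all $k$, by the standard argument (see \cite{GV}). Indeed, the H\"older, Sobolev and Hardy--Littlewood--Sobolev inequalities bound $\|(w*\langle v_1,v_2\rangle)v_3\|_2$ by the $L^2$ norm of any one factor times the $H^1$ norms of the other two. This gives local existence and persistence of regularity, and the conserved mass and energy control the $H^1$ norm.

After a change of phase we obtain solutions $u^\ell$ of \eqref{P} to which Proposition \ref{apriori} applies. They satisfy \eqref{uniform} uniformly in $\ell$. Proposition \ref{stab}, applied to any two subsequences, shows that $u^\ell$ converges locally uniformly with all its spatial derivatives. The integrands in \eqref{P} are $O(\min(1,\la^{-2}))$ uniformly in $\ell$, so the limit solves \eqref{P}. It inherits \eqref{uniform}. This proves existence and statement (2). Uniqueness and statement (3) follow from Proposition \ref{stab} and statement (2).
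\end{proof}

\begin{proof}[Proof of Corollary \ref{qp}]
The data are admissible, and both $u_0$ and $\nabla V_0$ are smooth functions of $\Omega x$. If $\Omega x_\ell$ converges in $\mathbb T^n$, their translates by $x_\ell$ converge uniformly with all derivatives. By uniqueness, translating the data translates $\rho$. Statement (3) of Theorem \ref{main} shows that $\rho(t,x_\ell)$ converges locally uniformly in $t$. Hence $\rho$ extends from the range of $\Omega$ to a continuous function on $\R\times\mathbb T^n$.
\end{proof}

\end{document}
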